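\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newenvironment{Proof}[1][Proof.]{\par\noindent{\it #1}\ }{\unskip\nobreak\hfill{\it QED.}\par\vskip 9pt}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Fact}[Thm]{Fact}
\newtheorem{Cor}{Corollary}[Thm]
\newtheorem{Expl}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\cat}{\operatorname{cat}}
\newcommand{\proj}{\operatorname{pr}}
\newcommand{\integral}{\mathbb Z}
\newcommand{\real}{\mathbb R}
\newcommand{\comp}{{\circ}}
\title{Lusternik-Schnirelmann category of products\\ with a sphere-bundle over a sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}\noindent
The L-S category of $E{\times}S^n$ is determined for every sphere-bundle $E$ over a sphere and every $n$, which completes Iwase's table.
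The formula is proved for all spherical fibrations over spheres, and with $S^n$ replaced by any product of spheres and closed aspherical manifolds.
It comes from an exact criterion for arbitrary complexes $S^r\cup e^{t+1}\cup e^{r+t+1}$, $t>r>1$.
As a consequence, we characterise the Poincar\'e complexes of this form which satisfy Ganea's conjecture.
An example shows that the formula for fibrations does not hold for all such Poincar\'e complexes.
\end{abstract}

\section{Introduction}\label{sect:introduction}

Let $G_mK\to K$ be the $m$-th Ganea fibration of a connected CW complex $K$, that is, the fibrewise join of $m+1$ copies of the path fibration.
The L-S category $\cat(K)$ is the least $m$ for which this fibration has a section (see \cite{CLOT}).

Two of Ganea's problems \cite{Ganea} concern us.
Problem 4 asks for the category of an $S^r$-bundle $E$ over $S^{t+1}$.
Problem 2, known as Ganea's conjecture, asks whether $\cat(K{\times}S^n)=\cat(K)+1$ for all $n\geq1$.
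Iwase disproved the conjecture, first for complexes \cite{Iw98} and then for a sphere-bundle over a sphere \cite{Iw02}.
In \cite{Iw03} he solved Problem 4: in the essential case $t>r>1$, one has $\cat(E)=3$ exactly when $\Sigma^rH_1(\alpha)\neq0$, where $H_1(\alpha)$ is the Berstein-Hilton Hopf invariant \cite{BH} of the characteristic element $\alpha\in\pi_t(S^r)$.

The main theorem of \cite{Iw03} is a table of the categories of $E$, of the punctured manifold $Q$, and of their products with $S^n$.
Two entries are left undecided.
For $E{\times}S^n$, the value is shown to be $3$ if $\Sigma^{n+r}H_1(\alpha)=0$, and $4$ if $\Sigma^{n+r+1}h_2(\alpha)\neq0$, where $h_2$ is the second James-Hopf invariant.
The second condition loses one suspension and all the higher James-Hopf invariants.

Products $K{\times}\Sigma L$ with $\cat(K)=2$ were studied through Hopf invariants by Harper \cite{Harper}.
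The product of $Q$ with a single sphere belongs to that setting, and we claim no novelty for it.
Gonz\'alez, Grant and Vandembroucq \cite{GGV} express Hopf invariants of products as joins.
Fibrewise suspensions of Ganea fibrations were related to the conjecture by Scheerer, Stanley and Tanr\'e \cite{SST} and by Vandembroucq \cite{Van}, and products with a highly connected factor are treated in \cite{ISS,SS}.
To our knowledge, none of these results decides the entry for $E{\times}S^n$.

In this paper we show that, for $t>r>1$,
$$
\cat(E{\times}Y)=
\begin{cases}
\cat(Y)+2&\text{if $\Sigma^{r+\dim Y}H_1(\alpha)=0$,}\\
\cat(Y)+3&\text{otherwise,}
\end{cases}
$$
whenever $Y$ is a product of spheres and closed aspherical manifolds.
We also remove the hypothesis that $E$ is a bundle, by giving an exact criterion for every complex with cells in the same dimensions.
The main task is to compute the whole indeterminacy of the Hopf invariant of the top cell of the product, without suspending it further.

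Throughout, manifolds are smooth and connected, and $\Phi_mK=\Omega K{\ast}\cdots{\ast}\Omega K$ denotes the fibre of $G_mK\to K$.
For $m\geq1$, the groups $\pi_*(\Phi_mK)$ inject into $\pi_*(G_mK)$.
For $r>1$ we put $A=\Phi_1S^r$, a $(2r-2)$-connected wedge of spheres, and write $\sigma$ for the section of $G_1S^r\simeq\Sigma\Omega S^r$.
If $\alpha^\flat:S^{t-1}\to\Omega S^r$ is the adjoint of $\alpha$, then $H_1(\alpha)\in\pi_t(A)$ is the class whose image in $\pi_t(\Sigma\Omega S^r)$ is $\sigma\comp\alpha-\Sigma\alpha^\flat$.
The James-Hopf invariants $h_j(\alpha)$, $j\geq1$, are the components of $\Sigma\alpha^\flat$ in the splitting $\Sigma\Omega S^r\simeq\bigvee_{j\geq1}S^{j(r-1)+1}$ of \cite{James}; in particular $h_1(\alpha)=\alpha$.

\section{L-S category of products with a sphere-bundle over a sphere}\label{sect:results}

Let $S^r\to E\to S^{t+1}$ be a fibration, with $r\geq1$ and $t\geq0$.
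Up to homotopy,
$$
E=Q\cup e^{r+t+1},\qquad Q=S^r\cup_\alpha e^{t+1},
$$
and the projection extends the collapse $q:Q\to S^{t+1}$.
We first record the known results in the case where the table is incomplete.

\begin{Fact}[\cite{Iw03}]\label{fact:iwase}
Let $E$ be a bundle with $t>r>1$, and let $n\geq1$.
\begin{enumerate}
\item[(1)] $\cat(E)$ is $2$ if $\Sigma^rH_1(\alpha)=0$, and is $3$ otherwise.
\item[(2)] $\cat(Q{\times}S^n)$ is $2$ if $\Sigma^nH_1(\alpha)=0$, and is $3$ if $\Sigma^{n+1}H_1(\alpha)\neq0$.
\item[(3)] $\cat(E{\times}S^n)$ is $3$ if $\Sigma^{n+r}H_1(\alpha)=0$, and is $4$ if $\Sigma^{n+r+1}h_2(\alpha)\neq0$.
\end{enumerate}
\end{Fact}

Next we describe the factors which will replace $S^n$.
For a closed $n$-manifold $Y$, let $Y^\circ$ be the complement of the interior of a disc $D^n\subset Y$.
We call $Y$ {\it admissible} if the following conditions hold.
\begin{description}
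\item[(A1)] For some $k$, each of the maps $Y^\circ\to Y$ and $G_{k-1}Y\to Y$ factors through the other up to homotopy.
\item[(A2)] For some covering space $\hat Y$ of $Y$, the manifold $\hat Y{\times}\real^2$ is diffeomorphic to an open subset of $\real^{n+2}$.
\end{description}
Condition (A1) forces $k=\cat(Y)$, because $Y=Y^\circ\cup D^n$ and the identity of $Y$ cannot be deformed into $Y^\circ$.
A point is admissible, with $n=k=0$ and $Y^\circ=G_{-1}Y=\emptyset$.

\begin{Prop}\label{prop:admissible}
Spheres of positive dimension are admissible with $k=1$, and closed aspherical manifolds are admissible with $k=n$.
A product of admissible manifolds is admissible, and $k$ is additive.
\end{Prop}

Now let $t>r>1$, and let $X=Q\cup_\psi e^{r+t+1}$ with $\alpha$ and $\psi$ arbitrary.
Put $\lambda=q\comp\psi\in\pi_{r+t}(S^{t+1})$.
The coaction $\mu:Q\to Q\vee S^{t+1}$ satisfies
\begin{equation}\label{eq:coaction}
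\mu\comp\psi=\psi+\iota_{t+1}\comp\lambda+c[\iota_r,\iota_{t+1}]
\end{equation}
for a unique integer $c$, where $\iota_r,\iota_{t+1}$ are the inclusions of the spheres.
Up to sign, $c$ is the coefficient of the cup product $H^r(X)\otimes H^{t+1}(X)\to H^{r+t+1}(X)$; see (\ref{eq:pinch}).
Thus $X$ is a Poincar\'e complex exactly when $c=\pm1$.
For $X=E$ we have $\lambda=0$, and $c=\pm1$ by the Leray-Hirsch theorem.
Our main result is the following criterion.

\begin{Thm}\label{thm:criterion}
Let $t>r>1$, and let $Y$ be an admissible manifold of dimension $n\geq0$ and category $k$.
\begin{enumerate}
\item[(1)] $\cat(Q{\times}Y)\leq k+1$ if and only if $\Sigma^nH_1(\alpha)=0$.
Otherwise $\cat(Q{\times}Y)=k+2$.
\item[(2)] $\cat(X{\times}Y)\leq k+2$ if and only if there is $\gamma\in\pi_{t+n+1}(S^r\vee\Sigma^{n+r}A)$ with
\begin{equation}\label{eq:criterion}
c\,\Sigma^{n+r}H_1(\alpha)=c[\iota_r,\gamma]+\gamma\comp\Sigma^n\lambda
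\quad\text{in $\pi_{r+t+n}(S^r\vee\Sigma^{n+r}A)$.}
\end{equation}
Otherwise $\cat(X{\times}Y)=k+3$.
\end{enumerate}
\end{Thm}

When $\lambda=0$, collapsing $S^r$ shows that (\ref{eq:criterion}) has a solution if and only if $c\,\Sigma^{n+r}H_1(\alpha)=0$.

The proof starts from the next lemma.
For bundles, part (2) is the key lemma of \cite{Iw03}, and part (3) refines the bar construction argument in the last section of that paper.
Let $j:\Sigma^rA\simeq S^{r-1}{\ast}A\to\Omega S^r{\ast}A=\Phi_2S^r$ be induced by the bottom cell of $\Omega S^r$.

\begin{Lem}\label{lem:standard}
Let $t>r>1$.
\begin{enumerate}
\item[(1)] $G_1Q$ has a section over $S^r$ whose obstruction on the top cell is the image of $\pm H_1(\alpha)$ in $\pi_t(\Phi_1Q)$.
\item[(2)] $G_2X$ has a section over $Q$ whose obstruction on the top cell is the image of $\pm c\,j_*\Sigma^rH_1(\alpha)$ in $\pi_{r+t}(\Phi_2X)$.
\item[(3)] A section of $G_2S^r$ and the map $j$ define a homotopy equivalence $S^r\vee\Sigma^rA\to G_2S^r$ over $S^r$.
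\end{enumerate}
\end{Lem}

Adding the elementary cases to Theorem \ref{thm:criterion}, we obtain the complete table.
Iwase's four columns correspond to $Y=\{\ast\}$ and $Y=S^n$.

\begin{Thm}\label{thm:table}
Let $S^r\to E\to S^{t+1}$ be a fibration, and let $Y$ be an admissible manifold of dimension $n\geq0$ and category $k$.
Then the categories of $Q{\times}Y$ and $E{\times}Y$ are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c||c|c|}
\hline
\multicolumn{3}{|c||}{Conditions}&\multicolumn{2}{c|}{L-S category}\\\hline
$r$&$t$&$\alpha$&$Q{\times}Y$&$E{\times}Y$\\\hline
$r=1$&$t\neq1$&&$k+1$&$k+2$\\\cline{2-5}
&$t=1$&$\alpha=\pm1$&$k$&$k+1$\\\cline{3-5}
&&$\alpha=0$&$k+1$&$k+2$\\\cline{3-5}
&&$\alpha\neq0,\pm1$&$k+2$&$k+3$\\\hline
$r>1$&$t<r$&&$k+1$&$k+2$\\\cline{2-5}
&$t=r$&$\alpha=\pm1$&$k$&$k+1$\\\cline{3-5}
&&$\alpha\neq\pm1$&$k+1$&$k+2$\\\cline{2-5}
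&$t>r$&$\Sigma^nH_1(\alpha)=0$&$k+1$&$k+2$\\\cline{3-5}
&&$\Sigma^nH_1(\alpha)\neq0$, $\Sigma^{n+r}H_1(\alpha)=0$&$k+2$&$k+2$\\\cline{3-5}
&&$\Sigma^{n+r}H_1(\alpha)\neq0$&$k+2$&$k+3$\\\hline
\end{tabular}
\end{center}
\end{Thm}

Applying the table to $Y$ and to $S^r{\times}Y$, we see that the twisting of the top cell plays no role.

\begin{Cor}
$\cat(E{\times}Y)=\cat(Q{\times}S^r{\times}Y)$ for every admissible $Y$.
\end{Cor}

The conditions in the table can be read in homotopy groups of spheres.
The following comparison is essentially classical (cf.\ \cite[Chapter 6]{CLOT}).

\begin{Prop}\label{prop:james}
For $r>1$ and $i\geq1$, $\Sigma^iH_1(\alpha)=0$ if and only if $\Sigma^ih_j(\alpha)=0$ for all $j\geq2$.
\end{Prop}

\section{Applications and examples}\label{sect:examples}

Our first application decides Ganea's conjecture for the Poincar\'e complexes above.
These include all simply connected closed manifolds with the integral homology of $S^r{\times}S^{t+1}$, $t>r>1$.

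\begin{Thm}\label{thm:ganea}
Let $X=S^r\cup_\alpha e^{t+1}\cup e^{r+t+1}$ be a Poincar\'e complex with $t>r>1$.
Then $\cat(X{\times}S^n)=\cat(X)+1$ for all $n\geq1$ if and only if $\cat(X)=2$ or $H_1(\alpha)$ is stably essential.
In particular, the total space of a spherical fibration with $t>r>1$ is a counter-example to Ganea's conjecture if and only if $\Sigma^rH_1(\alpha)\neq0$ and $\Sigma^\infty H_1(\alpha)=0$.
\end{Thm}

\begin{Proof}
If $\cat(X)=2$, the conjecture holds for $X$ by cup-length.
If $\cat(X)=3$ and $H_1(\alpha)$ is stably trivial, then $\gamma=0$ solves (\ref{eq:criterion}) for large $n$, and the conjecture fails.
It remains to show that $H_1(\alpha)$ is stably trivial as soon as (\ref{eq:criterion}) has a solution for some $n\geq0$.

The space $W=S^r\vee\Sigma^{n+r}A$ is a wedge of simply connected spheres.
By the James splitting, the Pontryagin ring $\pi^s_*(\Omega W_+)$ is the tensor algebra over $\pi^s_*$ on a generator $x$ for $S^r$ and generators $z_i$ for the other spheres.
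Pass to adjoints in (\ref{eq:criterion}) and stabilise.
The Whitehead product becomes a graded commutator, so
$$
\sum_i a_iz_i=\pm xu\pm ux\pm u\lambda,
$$
where $u$ is the class of $\gamma$ and the $a_i\in\pi^s_*$ are the stable components of $H_1(\alpha)$.
Let $u_{l,i}$ be the coefficient of the word $x^lz_i$ in $u$.
Then $a_i=\pm u_{0,i}\lambda$, and $u_{l-1,i}=\pm u_{l,i}\lambda$ for $l\geq1$.
Since $u_{l,i}=0$ for large $l$, all the $u_{l,i}$ and $a_i$ vanish.
\end{Proof}

In the examples we use Toda's notation and the following results of \cite[Chapters V and VII]{Toda}, where $l\geq5$:
\begin{gather*}
h_2(\nu')=\eta_5,\quad \pi_7(S^3)=\integral/2\{\nu'\eta_6\},\quad \Sigma^2\nu'=2\nu_5,\quad \eta_l^3=4\nu_l,\quad 2\epsilon_l=0,\\
\eta_l^2\epsilon_{l+2}=\epsilon_l\eta^2_{l+8}=4\nu_l\sigma_{l+3},\quad 4\nu_8\sigma_{11}\neq0,\quad 4\nu_9\sigma_{12}=0,\\
\Sigma^2\sigma'=2\sigma_9,\quad 4\sigma'\nu_{14}=4\nu_7\sigma_{10}.
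\end{gather*}
For $\beta\in\pi_t(S^3)$, let $E(\beta)$ be the pull-back of the $S^2$-bundle ${\mathbb C}P^3\to S^4$ along $\Sigma\beta$.
Its characteristic element is $\alpha=\eta_2\comp\beta$.

\begin{Expl}\rm
Iwase's counter-examples are $M_2=E(\eta_3^2\epsilon_5)$ and, at the prime $3$, $M_3=E(\alpha_1(3)\alpha_2(6))$.
In both cases $H_1(\alpha)$ is $\beta$ on the bottom sphere of $A$ \cite[\S3]{Iw03}.
For $M_2$, the relations above give $\Sigma^5\beta\neq0=\Sigma^6\beta$.
For $M_3$ we have $\Sigma^2\beta\neq0=\Sigma^4\beta$ \cite[\S3]{Iw03}, and $\Sigma^3\beta\neq0$ because suspension is injective on the odd torsion of $\pi_*(S^5)$.
Hence, for admissible $Y$,
$$
\cat(M_2{\times}Y)=\begin{cases}k+3,&n\leq3,\\k+2,&n\geq4,\end{cases}
\qquad
\cat(M_3{\times}Y)=\begin{cases}k+3,&n\leq1,\\k+2,&n\geq2.\end{cases}
$$
The values $\cat(M_2{\times}S^3)=\cat(M_3{\times}S^1)=4$ are those which Fact \ref{fact:iwase} leaves open.
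\end{Expl}

The map $\Omega\eta_2:\Omega S^3\to\Omega S^2$ has a left homotopy inverse.
So if some $h_j(\beta)$, $j\geq1$, is stably essential, then so is $(\eta_2\comp\beta)^\flat$.
If in addition $\eta_2\comp\beta$ is stably trivial, then $H_1(\eta_2\comp\beta)$ is stably essential by Proposition \ref{prop:james}.
This shows that the higher James-Hopf invariants cannot be ignored.

\begin{Expl}\rm
Let $\beta=\nu'\eta_6$, so that $E(\beta)$ is an $S^2$-bundle over $S^8$.
Since $\Sigma^2\pi_7(S^3)=0$, we have $\Sigma^2h_2(\alpha)=0$.
But $h_2(\beta)=\eta_5^2$ is stably essential and $\pi^s_5=0$, so $H_1(\alpha)$ is stably essential.
Thus $\cat(E(\beta){\times}S^n)=4$ for all $n\geq1$, although Fact \ref{fact:iwase}(3) applies to no $n$.
\end{Expl}

Secondly, the term involving $\lambda$ in (\ref{eq:criterion}) does change the answer.
Even Fact \ref{fact:iwase}(1) fails for Poincar\'e complexes.

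\begin{Thm}\label{thm:poincare}
There are two $19$-dimensional Poincar\'e complexes, each obtained by attaching one cell to the same complex $Q=S^3\cup_\alpha e^{16}$, whose categories are $3$ and $2$.
The first is a principal $S^3$-bundle over $S^{16}$.
\end{Thm}

\begin{Proof}
Take $\alpha=\nu'\eta_6\epsilon_7\in\pi_{15}(S^3)$.
Here $A\simeq S^5\vee S^7\vee S^7\vee\cdots$, so $H_1(\nu')$ is $\eta_5$ on the bottom sphere.
As $\eta_6\epsilon_7$ is a suspension, we get
$$
\Sigma^3H_1(\alpha)=b\comp\eta_8^2\epsilon_{10}=b\comp4\nu_8\sigma_{11},
$$
an element of order $2$, where $b:S^8\to\Sigma^3A$ is the bottom sphere.
So the principal bundle $Q\cup_\psi e^{19}$ with characteristic element $\alpha$ has category $3$.

Since $\alpha\comp\eta_{15}^2=\nu'\eta_6^3\epsilon_9=\nu'\nu_6\comp4\epsilon_9=0$, there is a coextension $\theta\in\pi_{18}(Q)$ of $\eta_{15}^2$, with $q\comp\theta=\eta_{16}^2$.
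It has finite order, because $2\theta$ comes from $\pi_{18}(S^3)$.
The invariants $c$ and $\lambda$ are additive in the attaching map.
Hence $X=Q\cup_{\psi+\theta}e^{19}$ has $c=\pm1$ and $\lambda=\eta_{16}^2$.
For $\gamma=b\comp\Sigma(\sigma'\eta_{14})$ we have
$$
[\iota_3,\gamma]=\pm[\iota_3,b]\comp\Sigma^3(\sigma'\eta_{14})=0,\qquad
\gamma\comp\lambda=b\comp\Sigma(4\sigma'\nu_{14})=b\comp4\nu_8\sigma_{11}.
$$
Thus $\gamma$ solves (\ref{eq:criterion}) with $n=0$, and $\cat(X)\leq2$.
Equality follows from cup-length.
\end{Proof}

Finally, some hypothesis on $Y$ is necessary, and we do not determine $\cat(E{\times}Y)$ for arbitrary $Y$.
Remark \ref{rem:stiefel} gives a closed manifold $Y$ for which the table is false.

\section{Proof of Lemma \ref{lem:standard}}\label{sect:lemma}

We begin with the standard tools used in the rest of the paper; see \cite{CLOT,GGV} for joins and their obstructions.

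\paragraph{Joins.}
A map $U\to K$ will be replaced by a fibration or by an inclusion, as convenient.
The external join of $U\to K$ and $U'\to K'$ is
$$
U\circledast U'=U{\times}K'\cup K{\times}U'\longrightarrow K{\times}K'.
$$
It is equivalent to the fibrewise join of the two pulled-back fibrations.
So its fibre is the join of the fibres, and it is natural for maps over $K$ and $K'$ and for pull-backs.
The fibration $G_{a+b+1}K$ is the pull-back of $G_aK\circledast G_bK$ along the diagonal, and the projections give a map
\begin{equation}\label{eq:projection}
G_{a+b+1}(K{\times}K')\longrightarrow G_aK\circledast G_bK'\quad\text{over $K{\times}K'$.}
\end{equation}
Joining with an $(i-2)$-connected space raises the connectivity of a space or of a map by at least $i$.

\paragraph{Obstructions.}
Let $s$ be a section of $U\to K$ over a subcomplex which contains the boundary of a $d$-cell.
The obstruction $\omega(s)$ to extending $s$ over the cell lies in $\pi_{d-1}$ of the fibre.
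Equivalently, it is the class of the cell in $\pi_d(K,U)$.
Sections $s,s'$ over $L\subset K$, $L'\subset K'$ give a section $s\circledast s'$ over $L{\times}K'\cup K{\times}L'$.
Taking the product of the two maps of pairs, we see that on a product cell
\begin{equation}\label{eq:join}
\omega(s\circledast s')=\pm\,\omega(s)\ast\omega(s').
\end{equation}

\paragraph{Coactions.}
Let $L'=L\cup e^b$ be $(r-1)$-connected, with $b>r>1$ and with $\pi_r(L')=\integral$ generated by $\iota_r$.
Let $L''=L'\cup_\varphi e^{r+b}$, and let $q:L'\to S^b$ and $\mu:L'\to L'\vee S^b$ be the collapse and the coaction.
The Hurewicz theorem for the pair $(L'{\times}S^b,L'\vee S^b)$ gives
$$
\pi_{r+b-1}(L'\vee S^b)=\pi_{r+b-1}(L')\oplus\pi_{r+b-1}(S^b)\oplus\integral[\iota_r,\iota_b],
$$
and therefore
\begin{equation}\label{eq:pinch}
\mu\comp\varphi=\varphi+\iota_b\comp q\comp\varphi+c'[\iota_r,\iota_b].
\end{equation}
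Here $\pm c'$ is the coefficient of the product $H^r(L'')\otimes H^b(L'',L)\to H^{r+b}(L'',L)$.
Indeed, this coefficient can be computed in the mapping cone of $\mu\comp\varphi$, relative to $L'$.
There it is additive in the attaching map, vanishes on the first two summands, and is $\pm1$ on the Whitehead product.

\paragraph{Cones.}
Let $T_0\subset\cdots\subset T_a$ and $T'_0\subset\cdots\subset T'_b$ start with contractible spaces, each term being obtained from the preceding one by attaching a cone.
The Ganea spaces form such a sequence, up to homotopy.
The spaces $\bigcup_{i+i'=l}T_i{\times}T'_{i'}$ are obtained successively by attaching cones on joins, so
\begin{equation}\label{eq:cones}
\cat(T_{a-1}{\times}T'_b\cup T_a{\times}T'_{b-1})\leq a+b-1.
\end{equation}

\medskip
\begin{Proof}[Proof of Lemma \ref{lem:standard}.]
(1) Let $i:S^r\to Q$ be the inclusion, and take the section $G_1(i)\comp\sigma$.
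Its obstruction maps to $\pm G_1(i)\comp\sigma\comp\alpha$ in $\pi_t(G_1Q)$.
So does $\pm H_1(\alpha)$, since $G_1(i)\comp\Sigma\alpha^\flat=\Sigma(i\comp\alpha)^\flat=0$.
The claim follows from the injectivity of $\pi_t(\Phi_1Q)\to\pi_t(G_1Q)$.

(2) The fibration $G_0X$ has a section over the base point, whose obstruction on $e^r$ is the bottom cell $S^{r-1}\to\Omega X$.
By (1), $G_1X$ has a section over $S^r$, whose obstruction on $e^{t+1}$ is the image of $\pm H_1(\alpha)$.
By (\ref{eq:join}), $G_0X\circledast G_1X$ has a section over
$$
T=\{\ast\}{\times}X\cup X{\times}S^r
$$
whose obstruction on $e^r{\times}e^{t+1}$ is the image of $\pm j_*\Sigma^rH_1(\alpha)$.

The complex $T'=T\cup(e^r{\times}e^{t+1})$ contains the $(r+t+1)$-skeleton of $X{\times}X$.
So a cellular approximation of the diagonal is a map $(X,Q)\to(T',T)$.
By the definition of the cup product and the Hurewicz theorem, it sends the top cell of $X$ to $\pm c$ times the generator of $\pi_{r+t+1}(T',T)=\integral$.
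Pulling back the section along this map proves (2).

(3) Write $Z=S^{r-1}{\ast}A$.
The space $G_2S^r$ is the homotopy pushout of $\{\ast\}\leftarrow A\to G_1S^r$.
Trivialising $G_1S^r$ over the $r$-cell gives a homology isomorphism of pairs $(D^r{\times}A,S^{r-1}{\times}A)\to(G_1S^r,A)$.
It induces a map to $G_2S^r$ from the homotopy pushout of
$$
S^{r-1}\longleftarrow S^{r-1}{\times}A\longrightarrow D^r{\times}A.
$$
This pushout is the fibrewise join of $S^{r-1}$ and $D^r{\times}A$ over $D^r$.
It is therefore $Z$, and the map is $j$ followed by the inclusion of the fibre.
The map is constant on $S^{r-1}$, and $Z/S^{r-1}\to G_2S^r$ is a homology isomorphism.
As $S^{r-1}$ is contractible in $Z$, the homology of $G_2S^r$ is that of $Z$ together with one copy of $\integral$ in degree $r$.
Any section carries this copy.
So $S^r\vee Z\to G_2S^r$ is a homology isomorphism of simply connected spaces.
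\end{Proof}

\section{Proof of Theorem \ref{thm:criterion}}\label{sect:theorem}

We prove the two parts together, with the following notation.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|ccccccc}
&$K$&$K^\circ$&$d$&$m$&$F$&$Z$&$g_0\in\pi_{d-1}(Z)$\\\hline
Case (1)&$Q$&$S^r$&$t+1$&$1$&$\{\ast\}$&$A$&$H_1(\alpha)$\\
Case (2)&$X$&$Q$&$r+t+1$&$2$&$S^r$&$\Sigma^rA$&$c\,\Sigma^rH_1(\alpha)$
\end{tabular}
\end{center}
Thus $K=K^\circ\cup e^d$, and Lemma \ref{lem:standard} gives a section $s$ of $G_mK$ over $K^\circ$ whose obstruction is the image of $\pm g_0$.
We identify $\Sigma^nZ$ with $Z{\ast}S^{n-1}=Z{\times}D^n\cup CZ{\times}S^{n-1}$, where $CZ$ is the reduced cone, and put
$$
W=F\vee\Sigma^nZ,\qquad g=\Sigma^ng_0\in\pi_{d+n-1}(\Sigma^nZ)\subset\pi_{d+n-1}(W).
$$
Let $I\subset\pi_{d+n-1}(W)$ be zero in Case (1), and the set of all $c[\iota_r,\gamma]+\gamma\comp\Sigma^n\lambda$ in Case (2).

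Since $t>r$, the Freudenthal theorem gives $\lambda=\Sigma^2\lambda'$ for some $\lambda'$.
So the expression defining $I$ is additive in $\gamma$, and $I$ is a subgroup.
The condition $g\in I$ is unaffected by changing the sign of either term of that expression: one may replace $\gamma$ by $-\gamma$, or apply the self-equivalence $(-1)\vee1$ of $W$, which fixes $g$.

The product inequality gives $\cat(K{\times}Y)\leq m+k+1$.
We must show that $\cat(K{\times}Y)\leq m+k$ if and only if $g\in I$.

\subsection*{Sufficiency}

This part follows Iwase's compression argument \cite{Iw98}, with a correction on one further cell.
Assume $g\in I$.
Let $K^\sharp=G_mK\cup CZ$, the cone being attached along $Z\to\Phi_mK\subset G_mK$.
Up to homotopy, $s$ extends to a section $\hat s:(K,K^\circ)\to(K^\sharp,G_mK)$ of the natural map $K^\sharp\to K$, which maps the top cell by the cone on $\pm g_0$.
Consider
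$$
\hat s{\times}1:\ L'=K^\circ{\times}D^n\cup K{\times}S^{n-1}\longrightarrow N=G_mK{\times}D^n\cup K^\sharp{\times}S^{n-1}.
$$
Let $\varphi$ be the attaching map of the top cell of $K{\times}D^n=L'\cup e^{d+n}$.
Then $(\hat s{\times}1)\comp\varphi=\pm\kappa\comp g$, where $\kappa:W\to N$ is given by $s$ on $F$ and by the evident map on $Z{\ast}S^{n-1}$.
In Case (1) this class is zero.

In Case (2), apply (\ref{eq:pinch}) to the cell $e^{t+1}{\times}e^n$ of $L'$.
Here $q\comp\varphi=\pm\Sigma^n\lambda$ and $c'=\pm c$.
So if we alter $\hat s{\times}1$ on this cell by $\kappa\comp\gamma$, its composite with $\varphi$ changes by
$$
\kappa\comp(\pm c[\iota_r,\gamma]\pm\gamma\comp\Sigma^n\lambda).
$$
Since $g\in I$, a suitable $\gamma$ makes the composite zero.
In both cases we obtain a map $K{\times}D^n\to N$ which agrees with $\hat s{\times}1$ on $K{\times}S^{n-1}$.

Suppose $n=0$.
We may subtract from $\gamma$ its image under $W\to F\subset W$, since this map kills $g$.
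Then $\kappa\comp\gamma$ comes from the fibre, and the altered map is still a section over $K^\circ$.
Its obstruction vanishes in $G_mK$, hence in $\Phi_mK$, so $\cat(K)\leq m$.

Suppose $n\geq1$.
By (A1), choose a section $Y^\circ\to G_{k-1}Y$, and use its restriction to $S^{n-1}$ to form $Y^\sharp=G_{k-1}Y\cup D^n$.
The section extends by the identity of $D^n$ to a section
\begin{equation}\label{eq:sharp}
s_Y:(Y,Y^\circ)\longrightarrow(Y^\sharp,G_{k-1}Y)
\end{equation}
of the natural map $Y^\sharp\to Y$.
Gluing our map on $K{\times}D^n$ to $\hat s{\times}s_Y$ on $K{\times}Y^\circ$, we get
$$
K{\times}Y\longrightarrow G_mK{\times}Y^\sharp\cup K^\sharp{\times}G_{k-1}Y\longrightarrow K{\times}Y.
$$
For $y\in Y^\circ$, the composite restricts on $K{\times}\{y\}$ to a map homotopic to the inclusion.
Its second component is homotopic to the projection, because $D^n$ is convex.
So it induces isomorphisms on homotopy groups and is a homotopy equivalence.
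By (\ref{eq:cones}), $\cat(K{\times}Y)\leq m+k$.

\begin{Rem}\label{rem:stiefel}\rm
Let $E=E(\alpha_1(3))$, with $\alpha_1(3)\in\pi_6(S^3)$ of order $3$.
Since $\pi^s_4=0$, the observation in \S\ref{sect:examples} shows that $H_1(\alpha)$ is stably essential, and it has order $3$.
Let $Y=S^3\cup_2e^4\cup e^7$ be the unit tangent bundle of $S^4$, of category $2$.
A section of $G_1Y$ over $S^3\cup_2e^4$ has its obstruction in $\pi_6(\Phi_1Y)$, which is a $2$-group because $Y\simeq S^7$ away from $2$.
The join of this obstruction with that of Lemma \ref{lem:standard}(2) is killed by $3$ and by a power of $2$, so it is zero.
The product of the resulting sections $E\to G_3E$ and $Y\to G_2Y$ therefore compresses into $G_2E{\times}G_2Y\cup G_3E{\times}G_1Y$.
Thus $\cat(E{\times}Y)\leq4$, whereas the table would give $5$.
\end{Rem}

\subsection*{Necessity}

We shall compare an arbitrary section with the standard one.
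Their difference lives on a complex which retracts onto $F$, and we construct this complex first.

For a complex $B$ with a retraction $\pi:B\to F$ and a pointed complex $T$, let $B\wedge_FT$ be the fibrewise smash product.
It is obtained from $B{\times}T$ by collapsing $F{\times}T\cup B{\times}\{\ast\}$ onto $F$ by means of $\pi\comp\proj_1$.
It again has a retraction $\pi$ onto $F$, the complement of $F$ is $(B\smallsetminus F){\times}(T\smallsetminus\{\ast\})$, and $(B\wedge_FT)\wedge_FT'=B\wedge_F(T\wedge T')$.

In Case (1) let $B=S^{t-1}$.
In Case (2) let
$$
B=(S^r\vee S^{t-1})\cup e^{r+t-1},\quad\text{attached by $\pm c[\iota_r,\iota_{t-1}]\pm\iota_{t-1}\comp\lambda'$,}
$$
with a retraction which is constant on $S^{t-1}$.
Put $R_i=B\wedge_FS^{i+2}$ for $i\geq0$, and $R=R_0$.
In Case (1), $R_i=S^{d+i}$.
In Case (2), $R_i=(S^r\vee S^{t+1+i})\cup e^{d+i}$ with attaching map
\begin{equation}\label{eq:attaching}
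\pm c[\iota_r,\iota_{t+1+i}]\pm\iota_{t+1+i}\comp\Sigma^i\lambda.
\end{equation}
Indeed, the component in $S^r$ vanishes because of the retraction, the component in $S^{t+1+i}$ is read from $R_i/F=\Sigma^{i+2}(B/F)$, and the coefficient of the Whitehead product is read from the cup product relative to $F$.
We choose the signs in $B$ so that both signs in (\ref{eq:attaching}) are positive for $i=0$.

Let $K_0\cup K_1$ be two copies of $K$ glued along $S^r$, with folding map $\nabla$ onto $K$.

\begin{Prop}\label{prop:difference}
There is a map $\delta:R\to K_0\cup K_1$ such that $\nabla\comp\delta$ is homotopic to $R\overset{\pi}\to F\subset K$, and such that the preimage of a small $d$-disc in the top cell of $K_0$ is a disc $\Delta_0$ in the top cell of $R$, mapped homeomorphically.
\end{Prop}

\begin{Proof}
The two $(t+1)$-cells form a map $\delta_0:S^{t+1}\to Q_0\cup Q_1$ with $\nabla\comp\delta_0\simeq\ast$.
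In Case (1) take $\delta=\delta_0$.

In Case (2), the inclusion of $Q_0$ is homotopic to the inclusion of $Q_1$ altered by $\delta_0$ through the coaction.
By (\ref{eq:coaction}), the attaching maps of the two top cells satisfy
$$
\psi_0-\psi_1=c[\iota_r,\delta_0]+\delta_0\comp\lambda\quad\text{in $\pi_{d-1}(Q_0\cup Q_1)$.}
$$
Hence $(\iota_r,\delta_0)$ extends over the top cell of $R$, by a homotopy in $Q_0\cup Q_1$ followed by the two characteristic maps.
This extension has the second property.
Its composite with $\nabla$ is homotopic to $\pi$ on $S^r\vee S^{t+1}$, so it differs from $\pi$ by an element of $\pi_d(K)$ on the top cell.
Subtract this element inside $K_1$.
\end{Proof}

Let $\Delta=\Delta_0{\times}D^n\subset R{\times}Y$.
We regard $F\vee Z\to F$ as the inclusion into $F\vee CZ$, and put
$$
J'=(F\vee Z)\circledast Y^\circ=(F\vee Z){\times}Y\cup(F\vee CZ){\times}Y^\circ.
$$

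\begin{Prop}\label{prop:compression}
If $\cat(K{\times}Y)\leq m+k$, then $\pi{\times}1$ is homotopic to a map $u:R{\times}Y\to(F\vee CZ){\times}Y$ such that
\begin{enumerate}
\item[(a)] $u$ sends the complement of the interior of $\Delta$ into $J'$;
\item[(b)] $u$ sends $(\Delta,\partial\Delta)$ into $(CZ{\times}D^n,Z{\ast}S^{n-1})$, and $u\vert_{\partial\Delta}$ represents $\pm g$.
\end{enumerate}
\end{Prop}

\begin{Proof}
Let $J=G_mK\circledast Y^\circ$, over $K{\times}Y$.
Its fibre is $\Phi_mK{\ast}V$, where $V$ is the fibre of $Y^\circ\to Y$ and is $(n-2)$-connected.
By (\ref{eq:projection}) and (A1), there is a map $G_{m+k}(K{\times}Y)\to J$ over $K{\times}Y$.
So $J$ has a section $s_1$.

Joining $s$ with the tautological section over $Y^\circ$ gives another section $s_0$, defined off the top cell of $K{\times}Y$.
By (\ref{eq:join}), its obstruction is the image of $\pm g$ under $Z{\ast}S^{n-1}\to\Phi_mK{\ast}V$, where $S^{n-1}\to V$ is given by the disc $D^n$.
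All fibres over $K{\times}D^n$ are canonically identified up to homotopy, since $K$ is simply connected.

The fibre of $J$ is $((m+1)r+n-2)$-connected, and $(m+1)r+n-2\geq r+n$.
So we may deform $s_1$ until it agrees with $s_0$ on $S^r{\times}Y$.
Use $s_0$ on $K_0{\times}Y$ and $s_1$ on $K_1{\times}Y$, and pull back along $\delta{\times}1$.
By Proposition \ref{prop:difference}, we obtain a section of $(\pi{\times}1)^*(J\vert_{F\times Y})$ outside the interior of $\Delta$, whose obstruction on $\Delta$ is still the image of $\pm g$.

There is a map $F\vee Z\to G_mK\vert_F$ over $F$, which on homotopy fibres is $\Phi_mS^r\to\Phi_mK$.
This is clear in Case (1), and follows from Lemma \ref{lem:standard}(3) in Case (2).
The map $\Omega S^r\to\Omega K$ is $(t-1)$-connected, and both spaces are $(r-2)$-connected.
So $\Phi_mS^r\to\Phi_mK$ is $(t+mr-1)$-connected, and $t+mr-1\geq d$ because $r>1$.
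It follows that $J'\to J\vert_{F\times Y}$ is $(d+n)$-connected on fibres.

Our section therefore lifts to $(\pi{\times}1)^*J'$.
The map of fibres is injective on $\pi_{d+n-1}$, so the obstruction of the lift is again the image of $\pm g$.
In terms of inclusions, the lift deforms $\pi{\times}1$ to a map satisfying (a).
The value of the obstruction says that the restriction to $(\Delta,\partial\Delta)$ is homotopic, in the pair $((F\vee CZ){\times}Y,J')$, to a map satisfying (b).
Extending this homotopy gives $u$.
\end{Proof}

The last step replaces $Y$ by $S^n$.
It is the only place where (A2) is used.

\begin{Prop}\label{prop:collapse}
If there is a map $u$ as in Proposition \ref{prop:compression}, then $g\in I$.
\end{Prop}

\begin{Proof}
The second component of $u$ is homotopic to the projection.
So pulling back the covering $\hat Y\to Y$ gives a map
$$
\hat u:R{\times}\hat Y\longrightarrow(F\vee CZ){\times}\hat Y.
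$$
Its second component $\hat u_2$ is proper, being a pull-back of a map of compact spaces.
Fix a lift $\hat D$ of $D^n$.
Exactly one lift $\hat\Delta$ of $\Delta$ is sent into $CZ{\times}\hat D$; the other lifts of $\Delta$ are sent over the other lifts of $D^n$.
Define
$$
\rho:(F\vee Z){\times}\hat Y\cup(F\vee CZ){\times}(\hat Y\smallsetminus\operatorname{int}\hat D)\longrightarrow F\vee(Z\wedge(\hat D/\partial\hat D))=W
$$
to be the projection on $F{\times}\hat Y$, the collapse on $Z{\times}\hat Y$, and constant on $CZ{\times}(\hat Y\smallsetminus\operatorname{int}\hat D)$.
Then $f=\rho\comp\hat u$ is defined outside the interior of $\hat\Delta$, and $f\vert_{\partial\hat\Delta}$ represents $\pm g$.
The composite of $f$ with $W\to F$ is homotopic to $\pi\comp\proj_1$.

By properness, there is a compact codimension-zero submanifold $P\subset\hat Y$ such that $R{\times}\operatorname{int}P$ contains $\hat u_2^{-1}(\hat D)$.
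Then $f(R{\times}\partial P)\subset F$.
The pair $(W,F)$ is $(\dim F+n)$-connected, so $f\vert_{F\times P}$ can be deformed into $F$ relative to $F{\times}\partial P$.
We may thus assume that $f$ sends
$$
L=F{\times}P\cup R{\times}\partial P
$$
into $F$.
Now $f\vert_L$ equals its composite with $W\to F$, so a further homotopy makes $f\vert_L=\pi\comp\proj_1$.
These homotopies extend relative to $\partial\hat\Delta$, which is disjoint from $L$.
Hence $f$ descends to the complement of $\operatorname{int}\hat\Delta$ in $R\wedge_F(P/\partial P)$, and is the identity on $F$.
As usual, dividing by an empty boundary means adding a base point.

By (A2), $\real^2{\times}\operatorname{int}P$ is an open subset of $\real^{n+2}$.
The Pontryagin-Thom collapse $S^{n+2}\to S^2\wedge(P/\partial P)$ induces
$$
R_n=B\wedge_FS^{n+2}\longrightarrow B\wedge_F(S^2\wedge(P/\partial P))=R\wedge_F(P/\partial P).
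$$
This map is the identity on $F$ and a homeomorphism over the complement of $F$.
The preimage of $\hat\Delta$ is a disc in the open top cell of $R_n$.
Composing with $f$, we get a map to $W$, defined outside the interior of that disc, which is the identity on $F$ and represents $\pm g$ on the boundary sphere.
Outside the disc, this sphere is homotopic, up to orientation, to the attaching map of the top cell.

In Case (1) the attaching map is constant, so $g=0$.
In Case (2), let $\gamma$ be the restriction of our map to $S^{t+1+n}$.
Then (\ref{eq:attaching}) gives $g=\pm c[\iota_r,\gamma]\pm\gamma\comp\Sigma^n\lambda$, and so $g\in I$.
\end{Proof}

Propositions \ref{prop:compression} and \ref{prop:collapse} give the necessity, and Theorem \ref{thm:criterion} is proved.

\section{Proofs of Propositions \ref{prop:admissible}, \ref{prop:james} and Theorem \ref{thm:table}}\label{sect:rest}

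For a discrete group $\Gamma$, the space $G_{a-1}(B\Gamma)$ is equivalent to the quotient of the $a$-fold join $\Gamma{\ast}\cdots{\ast}\Gamma$ by $\Gamma$, which is a complex of dimension $a-1$.
We use this twice.

\medskip
\begin{Proof}[Proof of Proposition \ref{prop:admissible}.]
For $Y=S^n$, both $Y^\circ$ and $G_0Y$ are contractible, and $S^n{\times}\real$ is open in $\real^{n+1}$.

Let $Y$ be aspherical of dimension $n\geq1$.
The space $Y^\circ$ is equivalent to a connected complex of dimension at most $n-1$, so its inclusion lifts to $G_{n-1}Y$.
The space $G_{n-1}Y$ is also equivalent to such a complex, so its projection deforms into $Y^\circ$.
For (A2) take the universal cover $\hat Y$.
If $n\leq2$, it is $\real^n$.
If $n\geq3$, then $\hat Y{\times}\real^2$ is contractible, simply connected at infinity and of dimension at least $5$.
By Stallings' theorem \cite{Stallings}, such an open manifold is diffeomorphic to Euclidean space.

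Let $Y,Y'$ be admissible, of positive dimensions $n,n'$ and of categories $k,k'$.
Then $(Y{\times}Y')^\circ=Y^\circ\circledast(Y')^\circ$.
By (\ref{eq:projection}) and (A1), $G_{k+k'-1}(Y{\times}Y')$ maps into this space over $Y{\times}Y'$.
Conversely, by (\ref{eq:sharp}) and (\ref{eq:cones}), its inclusion factors through a space of category at most $k+k'-1$, and so lifts to $G_{k+k'-1}(Y{\times}Y')$.
Finally, there are open embeddings $\hat Y{\times}\hat Y'{\times}\real^2\subset\hat Y{\times}\real^{n'+2}\subset\real^{n+n'+2}$.
\end{Proof}

\begin{Proof}[Proof of Proposition \ref{prop:james}.]
For $j\geq2$, the map $A\to\Sigma\Omega S^r\to S^{j(r-1)+1}$ sends $H_1(\alpha)$ to $-h_j(\alpha)$.
This gives one implication.

The map $\Omega\sigma$ and the unit $\Omega S^r\to\Omega\Sigma\Omega S^r$ are both sections of the looped evaluation map, so their difference lifts to $\Omega A$.
The adjoint $\tau:\Sigma\Omega S^r\to A$ of the lift satisfies $H_1(\alpha)=\tau\comp\Sigma\alpha^\flat$.
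Let $\tau_j$ be its restriction to the $j$-th sphere of the James splitting.
Then $\tau_1=0$, since $A$ is $r$-connected.
Suspension kills Whitehead products, so Hilton's theorem gives
$\Sigma^iH_1(\alpha)=\sum_{j\geq2}\Sigma^i\tau_j\comp\Sigma^ih_j(\alpha)$.
This gives the other implication.
\end{Proof}

\begin{Proof}[Proof of Theorem \ref{thm:table}.]
We use the following category weight estimate (cf.\ \cite{Rudyak}):
\begin{quote}
$(\ast)$ If a non-zero cohomology class $w$ of a finite complex $K$ vanishes on $G_{a-1}K$, then $\cat(K{\times}Y)\geq a+k$.
\end{quote}
To see this, let $v$ be the generator of $H^n(Y)$ with coefficients in the orientation system.
It vanishes on $Y^\circ$.
So the non-zero class $w{\times}v$ vanishes on $G_{a-1}K\circledast Y^\circ$, and hence on $G_{a+k-1}(K{\times}Y)$ by (\ref{eq:projection}) and (A1).
This proves $(\ast)$.
It applies with $a=1$ to a class of positive degree, and with $a=2$ to a product of two such classes.

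If $t=r$ and $\alpha=\pm1$, then $Q$ is contractible and $E\simeq S^{2r+1}$, and the entries follow from Proposition \ref{prop:admissible}.
In all other cases the Serre spectral sequence of $E$ collapses modulo a prime $p$: take $p$ dividing $\alpha$ if $t=r$, and $p=2$ otherwise.
Thus $Q$ has non-zero reduced cohomology and $E$ has a non-zero cup product.
By $(\ast)$,
$$
\cat(Q{\times}Y)\geq k+1,\qquad\cat(E{\times}Y)\geq k+2.
$$
For $t>r>1$, the entries now follow from Theorem \ref{thm:criterion} with $c=\pm1$ and $\lambda=0$.

Let $r=t=1$ and $\alpha\neq0,\pm1$, and put $\Gamma=\integral/\alpha$.
The map $Q\to B\Gamma$ is $2$-connected, and $E\to B\Gamma$ is $3$-connected because $\pi_2(E)=0$.
So the non-zero group $H^a(B\Gamma;\integral/\alpha)$ injects into the cohomology of $Q$ for $a=2$, and into that of $E$ for $a=3$.
Its elements vanish on $G_{a-1}(B\Gamma)$ for dimensional reasons.
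Hence $(\ast)$ gives the lower bounds $k+2$ and $k+3$, and these agree with the product inequality.

In the remaining rows $Q$ is equivalent to a suspension.
So $\cat(Q)\leq1$ and $\cat(E)\leq2$, and the product inequality gives the upper bounds $k+1$ and $k+2$.
\end{Proof}

\end{document}
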